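\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A solution to the uniformity problem for rigid conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of rigid conjugates of a braid $x^k$ is a
periodic function of $k$, with a period that depends only on the
braid index. This holds for the classical and the dual Garside
structures of braid groups, and for the classical structure of every
Artin group of spherical type. We also construct a Garside group in
which this number is unbounded. Thus the uniformity conjecture of
Calvez, Garnier, Gonz\'alez-Meneses and Wiest is true for braids and
false in general.
\end{abstract}

\maketitle

\section{Preliminaries and introduction}

The conjugacy problem in a braid group is usually solved by listing
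the simplest members of a conjugacy class. The best case occurs when
they are rigid, that is, when their normal forms remain normal after
being read cyclically. A class often acquires rigid members only after
it is raised to a power, and further powers may produce new ones. It
is natural to ask whether this goes on forever. We answer this
question, after recalling the necessary notation.

A {\em Garside structure} \cite{DP} on a group $G$ consists of a
submonoid $G^+$ of {\em positive} elements and an element
$\Delta\in G^+$ with the following properties. The relation
$x\prec y$ defined by $x^{-1}y\in G^+$ is a lattice order on $G$, with
meet $\wedge$ and join $\vee$. The {\em simple} elements, which are
those between the identity $e$ and $\Delta$, form a finite generating
set of $G^+$. The automorphism $\tau(x)=\Delta^{-1}x\Delta$ preserves
$G^+$. Finally, the factorizations of a given positive element into
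nontrivial positive elements have bounded length. An Artin group of
spherical type has a {\em classical} structure, where $G^+$ is
generated by the standard generators and $\Delta$ is their join. The
braid group $B_n$ also has the {\em dual} structure of Birman, Ko and
Lee \cite{BKL}.

For $x\in G$, let $\inf(x)$ be the largest $p$ with $\Delta^p\prec x$,
and put
$$\sup(x)=-\inf(x^{-1}),\qquad \ell(x)=\sup(x)-\inf(x),\qquad
\overline x=x\Delta^{-\inf(x)}.$$
The {\em weighted form} of $x$ is the decomposition
$\overline x=x_1\cdots x_{\ell(x)}$ into simple elements determined by
$x_1\cdots x_i=\overline x\wedge\Delta^i$. It is the usual left normal
form with the power of $\Delta$ moved to the right and dropped. We say
that $x$ is {\em rigid} if
$$\overline x\wedge\overline{x^{-1}}=e.$$
For $\ell(x)>0$ this is the usual condition that the final and the
initial factors of $x$ form a weighted pair \cite{BGG}. Powers of
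$\Delta$ count as rigid, as in \cite{CGGW}. If $x$ is rigid and
$p=\inf(x)$, then the weighted form of $x^k$ is the concatenation of
those of $x,\tau^{-p}(x),\ldots,\tau^{-(k-1)p}(x)$. In particular
$x^k$ is rigid and
\begin{equation}\label{eq:tame}
\inf(x^k)=k\inf(x),\qquad \sup(x^k)=k\sup(x)\qquad\mbox{for all }k\ge1.
\end{equation}
Following Ko and Lee \cite{KL}, we call an element satisfying
(\ref{eq:tame}) {\em tame}.

Let $R(x)$ be the set of rigid conjugates of $x$. It is finite. When
it is not empty it equals the set of sliding circuits of $x$
\cite{GG1}, and its size governs the running time of the conjugacy
algorithm of \cite{GG2}. Calvez, Garnier, Gonz\'alez-Meneses and Wiest
\cite[Conjectures 1.2 and 1.7]{CGGW} were led by computer experiments
to conjecture that every Garside structure has the following
{\em uniformity} properties.
\begin{enumerate}
\item[(A)] For every rigid $x$, the sequence $|R(x^k)|$, $k\ge1$, is
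periodic, and its period is bounded independently of $x$.
\item[(B)] If $y$ is conjugate to a rigid element and has a rigid
power, then the least $k\ge1$ such that $y^k$ is rigid is bounded
independently of $y$.
\end{enumerate}
They proved the conjecture for circular Garside groups, which include
$B_3$, and for the dual structure of $B_4$. To our knowledge it has
remained open for all other braid groups.

Several bounds on exponents were known earlier. E.-K.~Lee and
S.-J.~Lee \cite{LL} showed that a bounded power of any element is
conjugate to a tame one. Birman, Gebhardt and Gonz\'alez-Meneses
\cite{BGG}, and Ko and Lee \cite{KL}, showed that a bounded power of a
pseudo-Anosov braid is conjugate to a rigid one. These results are
about a well-chosen conjugate. The difficulty in (A) and (B) is that
all conjugates have to be controlled at once.

We prove (A) and (B) for all braid groups and all Artin groups of
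spherical type, and we disprove both for general Garside groups. The
starting point is an idea that Ko and Lee used for the reducibility
problem \cite[Lemma 3.1]{KL}: among elements having a rigid power,
rigidity is equivalent to tameness. This turns our problem into one
about the integer sequence $\ell(x^k)$. By work of Krammer \cite{Kr}
and its extensions \cite{CW,Di,IW}, this sequence can be read from the
degrees of the entries of the powers of a matrix. We show that the
relevant coefficients satisfy linear recurrences and apply the
Skolem--Mahler--Lech theorem. That theorem requires characteristic
zero, and our counterexample comes from arithmetic in characteristic
three.

Section~2 states the two main theorems and an algorithm that follows
from the first. Sections~3 and~4 contain the proofs.

\section{Main theorems and an algorithm for rigid powers}

\subsection{Main theorems}
Let $\varphi$ be Euler's function. For $N\ge1$ put
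$$M(N)=\operatorname{lcm}\{d\ge1\mid \varphi(d)\le N^2\}.$$

\begin{thm}\label{thm:1}
Let $G$ be an Artin group of spherical type with its classical Garside
structure, or a braid group with its dual Garside structure. There is
an integer $M\ge1$ such that the following hold for all $x\in G$ and
$k\ge1$, where $d=\gcd(k,M)$.
\begin{enumerate}
\item[(i)] $x^k$ is rigid if and only if $x^d$ is rigid.
\item[(ii)] The map $y\mapsto y^{k/d}$ is a bijection from $R(x^d)$ to
$R(x^k)$.
\end{enumerate}
For either structure of $B_n$ one can take $M=M(n(n-1)/2)$.
\end{thm}

Statement (ii) implies (A), and (i) implies (B). Note that $x$ need
not be rigid or conjugate to a rigid element.

\begin{thm}\label{thm:2}
There are a Garside group with $64$ simple elements and a rigid
element $x$ in it such that the following hold whenever $k$ is a power
of $3$.
\begin{enumerate}
\item[(i)] $|R(x^k)|\ge 3^k$.
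\item[(ii)] For some conjugate $y$ of $x$, the least positive power of
$y$ that is rigid is $y^k$.
\end{enumerate}
\end{thm}

\subsection{Rigid Power Algorithm}\mbox{}\\
Input: An element $x$ of a group as in Theorem~\ref{thm:1}\\
Output: All $k\ge1$ such that $x^k$ is rigid, and the whole sequence
$|R(x^k)|$
\begin{enumerate}
\item Test whether $x^M$ is rigid. If it is not, no positive power of
$x$ is rigid. If it is, find the least divisor $r$ of $M$ such that
$x^r$ is rigid. Then $x^k$ is rigid exactly when $r$ divides $k$.
\item For each divisor $d$ of $M$, compute the set of sliding circuits
of $x^d$ as in \cite{GG2}, and let $n_d$ be the number of rigid
elements in it. Then $|R(x^k)|=n_{\gcd(k,M)}$.
\end{enumerate}

Step (1) is justified by Theorem~\ref{thm:1}(i) and
Lemma~\ref{lem:gcd} below. For a fixed group it needs a bounded number
of weighted forms, so it is quadratic in the word length of $x$. Step
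(2) is justified by Theorem~\ref{thm:1}(ii), and it needs a bounded
number of computations of sliding circuits.

\section{Proof of Theorem \ref{thm:1}}

The first two lemmas hold in any Garside group. We have
$\inf(xy)\ge\inf(x)+\inf(y)$ and $\sup(xy)\le\sup(x)+\sup(y)$. Thus
$\ell$ is subadditive, the limit $\ell_\infty(x)=\lim \ell(x^k)/k$
exists, and
$$k\,\ell_\infty(x)\le\ell(x^k)\le k\,\ell(x).$$
The second inequality is an equality exactly when both equalities of
(\ref{eq:tame}) hold for this $k$. Therefore
\begin{equation}\label{eq:criterion}
x\mbox{ is tame if and only if }\ell(x)=\ell_\infty(x).
\end{equation}

\begin{lem}[{\cite[Lemma 3.1]{KL}}]\label{lem:tame}
If $x$ is tame and $x^k$ is rigid for some $k\ge1$, then $x$ is rigid.
\end{lem}
\begin{proof}
Let $p=\inf(x)$. Since $\inf(x^k)=kp$, we have
$\overline x^{\,-1}\overline{x^k}=\Delta^px^{k-1}\Delta^{-kp}$, and
this element is positive. So $\overline x\prec\overline{x^k}$. The
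same argument applies to the tame element $x^{-1}$. Hence
$$e\prec\overline x\wedge\overline{x^{-1}}\prec
\overline{x^k}\wedge\overline{x^{-k}}=e.$$
\end{proof}

The next lemma describes the set of rigid powers of an element;
compare \cite{CGGW}.

\begin{lem}\label{lem:gcd}
If $x^a$ and $x^b$ are rigid for $a,b\ge1$, then so is
$x^{\gcd(a,b)}$.
\end{lem}
\begin{proof}
By the Euclidean algorithm it is enough to show that $x^{a-b}$ is
rigid when $a>b$. The weighted forms of $x^a$ and $x^b$ are initial
segments of that of $x^{ab}$, and their lengths are
$a\,\ell_\infty(x)$ and $b\,\ell_\infty(x)$. So
$(\overline{x^b})^{-1}\overline{x^a}$ is a product of
$(a-b)\ell_\infty(x)$ simple elements. It differs from $x^{a-b}$ only
by powers of $\Delta$ on both sides. Thus
$\ell(x^{a-b})\le\ell_\infty(x^{a-b})$, and $x^{a-b}$ is tame by
(\ref{eq:criterion}). Its $a$-th power is rigid, so
Lemma~\ref{lem:tame} applies.
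\end{proof}

Let $F=\mathbb Q(q)$ and $K=F((t))$, and let $v$ be the $t$-adic
valuation. For a matrix $X$ we write $v(X)$ for the least valuation of
an entry, so that $v(XY)\ge v(X)+v(Y)$. We say that a representation
$\rho:G\to GL_N(K)$ {\em measures the infimum} if there is a constant
$\kappa>0$ such that
$$v(\rho(g))=\kappa\inf(g)\qquad\mbox{for all }g\in G.$$
Such a representation is faithful, since $\rho(g)=1$ forces
$\inf(g)=\sup(g)=0$.

\begin{pro}[\cite{Kr,CW,Di,Cr,IW}]\label{pro:rep}
Each Garside structure in Theorem~\ref{thm:1} has a representation
that measures the infimum. For $B_n$ one can take $N=n(n-1)/2$.
\end{pro}
\begin{proof}
We explain how this is read from the references. Suppose first that
$G$ is of type $A$, $D$ or $E$ with the classical structure. Let $N$
be the number of positive roots, which is also the word length of
$\Delta$. The Lawrence--Krammer representation
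$\rho:G\to GL_N(\mathbb Z[q^{\pm1},t^{\pm1}])$ has the following
properties, proved in \cite{Kr} for type $A$ and in \cite{CW,Di} in
general.
\begin{enumerate}
\item[(a)] The matrix of a standard generator has entries in
$\mathbb Z[q^{\pm1},t]$, and its determinant has the form $\pm q^jt$.
\item[(b)] Let $g$ be positive and let $0<q<1$ be real. The roots that
index the zero rows of $\rho(g)|_{t=0}$ form a set containing a
largest inversion set of the Coxeter group, and this is the inversion
set of the simple element $g\wedge\Delta$.
\end{enumerate}
Property (b) is the main step in the proofs of faithfulness. It shows
that, for positive $g$, the matrix $\rho(g)$ is divisible by $t$ if
and only if $\Delta\prec g$. In particular $t^{-1}\rho(\Delta)$ has
entries in $F[t]$. By (a) its determinant is a nonzero element of $F$,
so multiplication by this matrix preserves $v$. For any $g\in G$ we
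get $v(\rho(g))=v(\rho(\overline g))+\inf(g)=\inf(g)$.

For the other irreducible types we use the folding homomorphisms of
\cite{Cr}, which in terms of Coxeter types are
$$B_m\to A_{2m-1},\quad F_4\to E_6,\quad H_3\to D_6,\quad
H_4\to E_8,\quad I_2(m)\to A_{m-1}.$$
They are injective on positive monoids, preserve joins, and send
$\Delta$ to $\Delta$. Since $g\prec h$ means $g\vee h=h$, they
preserve the infimum, and we can restrict $\rho$. In a direct product
the infimum is the least infimum of a component, so we take the direct
sum of the representations.

For the dual structure of $B_n$, Ito and Wiest \cite{IW} proved that
the least exponent of $q$ in the Lawrence--Krammer--Bigelow matrix of
a braid, in the basis of standard forks, is twice its dual infimum. It
remains to exchange the names of $q$ and $t$.
\end{proof}

\begin{lem}\label{lem:unity}
Let $E$ be $F$ or $K$, and let $\xi,\xi'$ be nonzero roots of a
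polynomial of degree $N$ over $E$. If $\xi/\xi'$ is a root of unity,
then $\xi^{M(N)}=\xi'^{M(N)}$.
\end{lem}
\begin{proof}
Every element of $E$ that is algebraic over $\mathbb Q$ is rational,
so cyclotomic polynomials are irreducible over $E$. If $\xi/\xi'$ has
order $d$, then $\varphi(d)\le[E(\xi,\xi'):E]\le N^2$.
\end{proof}

We use the Skolem--Mahler--Lech theorem \cite{Le} in the following
form. Let $c_1,\ldots,c_r$ be nonzero elements of a field of
characteristic zero such that no $c_i/c_j$ with $i\ne j$ is a root of
unity. If $f_1,\ldots,f_r$ are polynomials, not all zero, then
$\sum_i f_i(k)c_i^k$ vanishes for only finitely many integers $k\ge0$.

\begin{lem}\label{lem:valuation}
Let $X,P,Q\in GL_N(K)$ and $M=M(N)$. Then $v(PX^{Mk}Q)$ is an affine
function of $k$ for all sufficiently large $k$.
\end{lem}
\begin{proof}
By Puiseux's theorem the eigenvalues $\xi_1,\ldots,\xi_N$ of $X$ lie
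in $\overline F((t^{1/m}))$ for some $m\ge1$. Let
$\lambda=\min_i v(\xi_i)$, let $\theta_i=t^{-\lambda}\xi_i$, and let
$c_i\in\overline F$ be the constant term of $\theta_i$. If $\chi$ is
the characteristic polynomial of $X$, then
$$t^{-N\lambda}\chi(t^\lambda T)=\prod_i(T-\theta_i)$$
has coefficients in $F[[t^{1/m}]]$. Setting $t=0$ shows that
$c_1,\ldots,c_N$ are the roots of a polynomial of degree $N$ over $F$.
By Lemma~\ref{lem:unity}, no quotient of two distinct nonzero elements
among $c_1^M,\ldots,c_N^M$ is a root of unity.

Put $Y_k=t^{-k\lambda}PX^kQ$. The Jordan form of $X$ gives matrices
$B_{ij}$ over $\overline F((t^{1/m}))$, independent of $k$, such that
\begin{equation}\label{eq:jordan}
Y_k=\sum_{i=1}^N\sum_{j=0}^{N-1}\binom kj\theta_i^kB_{ij}.
\end{equation}
Thus $v(Y_k)\ge\min v(B_{ij})$. On the other hand $X^k$ has an
eigenvalue of valuation $k\lambda$, so $v(X^k)\le k\lambda$ and
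$v(Y_k)\le-v(P^{-1})-v(Q^{-1})$. Hence all $v(Y_k)$ lie in a finite
set $S\subset\frac1m\mathbb Z$.

Fix $s\in S$ and a position in the matrix. Let $u(k)$ be the
coefficient of $t^s$ in that entry of $Y_k$. The terms of
(\ref{eq:jordan}) with $c_i=0$ have valuation tending to infinity, so
they do not contribute to $u(k)$ for large $k$. If $c_i\ne0$, write
$\theta_i=c_i(1+\eta_i)$ with $v(\eta_i)>0$. Then
$$\theta_i^k=c_i^k\sum_{h\ge0}\binom kh\eta_i^h,$$
and the values of $h$ that contribute to $u(k)$ are bounded
independently of $k$. Therefore there are polynomials $f_i$ over
$\overline F$ such that
$$u(k)=\sum_{c_i\ne0}f_i(k)c_i^k\qquad\mbox{for all large }k.$$
Replace $k$ by $Mk$ and collect the terms with the same $c_i^M$. By
the Skolem--Mahler--Lech theorem, either $u(Mk)=0$ for all large $k$
or $u(Mk)\ne0$ for all large $k$. There are finitely many choices of
$s$ and of the position, so $v(Y_{Mk})$ is eventually constant.
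\end{proof}

\begin{thm}\label{thm:exponent}
Suppose that $G$ has a representation $\rho$ of dimension $N$ that
measures the infimum, and let $M=M(N)$. If some positive power of
$x\in G$ is rigid, then $x^M$ is rigid.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:valuation} to $\rho(x)$ and to $\rho(x^{-1})$
with $P=Q=1$. We obtain constants $\alpha,\beta$ such that
$$\ell(x^{Mk})=\alpha k+\beta\qquad\mbox{for all large }k.$$
Let $x^a$ be rigid. If $a$ divides $k$, then $x^{Mk}$ is rigid and so
$\ell(x^{Mk})=Mk\,\ell_\infty(x)$. This forces
$\alpha=M\ell_\infty(x)$ and $\beta=0$. By (\ref{eq:criterion}),
$x^{Mk}$ is tame for every large $k$. Its $a$-th power is rigid, so it
is rigid by Lemma~\ref{lem:tame}. Now apply Lemma~\ref{lem:gcd} to the
exponents $Mk$ and $M(k+1)$.
\end{proof}

To count conjugates we also need to control centralizers. The
following argument is standard for linear groups.

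\begin{lem}\label{lem:centralizer}
Let $G$ and $M$ be as in Theorem~\ref{thm:exponent}. If $g$ commutes
with $x^k$ for some $k\ge1$, then $g$ commutes with $x^{\gcd(k,M)}$.
\end{lem}
\begin{proof}
Let $X=\rho(x)^M$. By Lemma~\ref{lem:unity}, distinct eigenvalues of
$X$ have distinct $k$-th powers. So $X$ and $X^k$ have the same
generalized eigenspaces over $\overline K$. The matrix $\rho(g)$
commutes with $X^k$ and therefore preserves these spaces. On each of
them $X$ is a scalar multiple of a unipotent matrix $U$, and
$U=\exp(\frac1k\log U^k)$ is a polynomial in $U^k$. Hence $\rho(g)$
commutes with $X$. Since $\rho$ is faithful, $g$ commutes with $x^M$
as well as with $x^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $\rho$ from Proposition~\ref{pro:rep} and let $M=M(N)$. If $x^d$
is rigid, so is its power $x^k$. If $x^k$ is rigid, then $x^M$ is
rigid by Theorem~\ref{thm:exponent}, and $x^d$ is rigid by
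Lemma~\ref{lem:gcd}. This proves (i).

By (i) applied to $g^{-1}xg$, the element $g^{-1}x^dg$ is rigid if and
only if $g^{-1}x^kg$ is rigid. So the map in (ii) is well defined and
surjective. Suppose that $g^{-1}x^kg=h^{-1}x^kh$. Then $gh^{-1}$
commutes with $x^k$, and hence with $x^d$ by
Lemma~\ref{lem:centralizer}. Thus $g^{-1}x^dg=h^{-1}x^dh$, and the map
is injective.
\end{proof}

Ko and Lee observed that the leading factors of the powers of a tame
braid stabilize \cite[Lemma 3.4]{KL}. Our argument gives a version of
this for arbitrary elements.

\begin{cor}
Let $G$ and $M$ be as in Theorem~\ref{thm:exponent}. For all $x\in G$
and $i\ge1$, the sequence $\overline{x^k}\wedge\Delta^i$, $k\ge1$, is
eventually periodic with period dividing $M$.
\end{cor}
\begin{proof}
Fix $0\le j<M$ and put $g_k=x^{Mk+j}$. For $e\prec s\prec\Delta^i$, we
have $s\prec\overline{g_k}$ if and only if
$\inf(s^{-1}g_k)-\inf(g_k)=0$. This difference lies between $-i$ and
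$0$. It is eventually affine in $k$ by Lemma~\ref{lem:valuation}, so
it is eventually constant. There are only finitely many such $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

We start from a group acting on a product of two trees and add a
height coordinate to each tree. Obtaining Garside groups by adding a
central coordinate in this way is an idea developed by Haettel and
Huang \cite{HH}; we verify our case directly. Let
$$\Gamma=\langle\, a_s,\ b_s\ \ (s\in\mathbb F_3)\mid
a_sb_u=b_{s+u}a_{s-u}\ \ (s,u\in\mathbb F_3)\,\rangle.$$
Rules of this kind over $\mathbb F_3$ appear in the bireversible
automaton of Bondarenko, D'Angeli and Rodaro \cite{BDR}.

The presentation complex of $\Gamma$ has one vertex and nine squares.
Each of the pairs
$$(s,u),\qquad (s,s+u),\qquad (s-u,u),\qquad (s-u,s+u)$$
runs once through $\mathbb F_3^2$ as $(s,u)$ does. So the link of the
vertex is the complete bipartite graph on the $a_s^{\pm1}$ and the
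$b_u^{\pm1}$. By the standard criterion \cite{BM,Wi}, the universal
cover is a product $T\times T'$ of two $6$-regular trees. The group
$\Gamma$ acts on each factor, and it acts simply transitively on the
vertices of the product. Let $(o,o')$ be the base vertex. The $a_s$
fix $o'$ and generate a free group with Cayley tree $T$, and the $b_u$
fix $o$ and generate a free group with Cayley tree $T'$.

Let $L(T)$ be the set of pairs $(p,h)$ where $p$ is a vertex of $T$
and $h$ is an integer with $h\equiv d(o,p)\bmod 2$. We order it by
$$(p_1,h_1)\le(p_2,h_2)\quad\mbox{if}\quad d(p_1,p_2)\le h_2-h_1.$$
Define $L(T')$ in the same way.

\begin{lem}\label{lem:lattice}
$L(T)$ is a lattice. If $\delta=d(p_1,p_2)\ge|h_1-h_2|$, then the meet
of $(p_1,h_1)$ and $(p_2,h_2)$ is $(p,h)$, where
$h=(h_1+h_2-\delta)/2$ and $p$ is the vertex of the geodesic
$[p_1,p_2]$ at distance $h_i-h$ from $p_i$ for $i=1,2$.
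\end{lem}
\begin{proof}
If $\delta<|h_1-h_2|$, the two elements are comparable. Otherwise the
parity condition shows that $(p,h)$ belongs to $L(T)$, and it is a
lower bound. Let $(p_0,h_0)$ be any lower bound. Since $T$ is a tree,
$p$ lies on $[p_0,p_i]$ for $i=1$ or $i=2$. Then
$$d(p_0,p)=d(p_0,p_i)-(h_i-h)\le h-h_0,$$
so $(p_0,h_0)\le(p,h)$. Joins exist because $(p,h)\mapsto(p,-h)$
reverses the order.
\end{proof}

Trees are bipartite, so the parities of $d(o,\gamma o)$ and
$d(o',\gamma o')$ are homomorphisms on $\Gamma$. Consider the subgroup
$$G=\{(\gamma,h,h')\in\Gamma\times\mathbb Z^2\mid
h\equiv d(o,\gamma o),\ h'\equiv d(o',\gamma o')\bmod 2\}.$$
It acts on the lattice $L(T)\times L(T')$ by order automorphisms:
$\gamma$ moves the vertices, and $h$ and $h'$ are added to the two
heights. The action is simply transitive. We identify $G$ with this
lattice by
$$(\gamma,h,h')\longmapsto\big((\gamma o,h),(\gamma o',h')\big).$$
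This gives a left-invariant lattice order $\prec$ on $G$. Let
$G^+=\{g\mid e\prec g\}$.

\begin{pro}
$G^+$ and $\Delta=(1,2,2)$ form a Garside structure on $G$ with $64$
simple elements.
\end{pro}
\begin{proof}
The element $\Delta$ is central and positive. The interval from
$(o,0)$ to $(o,2)$ consists of its two ends and the six pairs $(p,1)$
with $p$ adjacent to $o$. So there are $8^2$ simple elements. If
$(o,0)\le(p,h)$, there is a walk of length $h$ from $o$ to $p$. Hence
every positive element is a product of positive elements with
$h+h'=1$, and these are simple. Finally $h+h'$ is a homomorphism that
is positive on $G^+\setminus\{e\}$, so it bounds the lengths of
factorizations.
\end{proof}

For a positive word $W=a_{s_1}\cdots a_{s_k}$, put $[W]=(W,k,0)\in G$.
Distinct words give distinct elements.

\begin{lem}\label{lem:words}
The element $[W]$ is rigid, its infimum is $0$, and its weighted form
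is $[a_{s_1}]\cdots[a_{s_k}]$.
\end{lem}
\begin{proof}
In the lattice, $[W]=((Wo,k),(o',0))$ and $d(o,Wo)=k$. Thus
$\inf([W])=0$ and $\sup([W])=k$. Lemma~\ref{lem:lattice} gives
$[W]\wedge\Delta^i=[a_{s_1}\cdots a_{s_i}]$ for $0\le i\le k$.
Moreover
$$\overline{[W]^{-1}}=[W]^{-1}\Delta^k=\big((W^{-1}o,k),(o',2k)\big).$$
Since $W^2$ is a reduced word, $Wo$ and $W^{-1}o$ are at distance $2k$
and have midpoint $o$. By Lemma~\ref{lem:lattice} again,
$[W]\wedge\overline{[W]^{-1}}=e$.
\end{proof}

\begin{lem}\label{lem:conjugate}
If $k$ is a power of $3$, the elements $[W]$ for all $3^k$ positive
words $W$ of length $k$ are conjugate to each other in $G$.
\end{lem}
\begin{proof}
Let $\Lambda=\mathbb F_3[z]/(z^k-1)$. For
$f=\sum_{i=1}^k s_iz^i\in\Lambda$, write $W(f)=a_{s_1}\cdots a_{s_k}$.
Let $u=\sum_{i=1}^k u_iz^i\in\Lambda$ and put $u_0=u_k$. Since $-2=1$
in $\mathbb F_3$, the relations of $\Gamma$ give
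$$a_{u_{i-1}-u_i}\,b_{u_i}=b_{u_{i-1}}\,a_{u_{i-1}+u_i}
\qquad(1\le i\le k).$$
Using them for $i=k,k-1,\ldots,1$ in turn, we get
$$W((z-1)u)\,b_{u_0}=b_{u_0}\,W((z+1)u).$$
So $[W((z-1)u)]$ and $[W((z+1)u)]$ are conjugate by
$(b_{u_0},0,1)\in G$.

Since $k$ is a power of $3$, we have $z^k-1=(z-1)^k$. Hence $z+1$ is a
unit of $\Lambda$, and $\pi=(z-1)/(z+1)$ satisfies $\pi^k=0$. Taking
$u=f/(z+1)$ shows that $[W(f)]$ is conjugate to $[W(\pi f)]$ for every
$f\in\Lambda$. After $k$ such steps we reach $[W(0)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $x=[a_0]$, so that $x^k=[a_0^k]$. By Lemmas~\ref{lem:words}
and~\ref{lem:conjugate}, $x$ is rigid and $x^k$ has at least $3^k$
rigid conjugates. This proves (i).

For (ii) we may assume $k\ge3$. Choose $g$ with
$g^{-1}x^kg=[a_1a_0^{k-1}]$ and put $y=g^{-1}xg$. Then $y^k$ is rigid.
Suppose that a smaller positive power of $y$ is rigid. By
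Lemma~\ref{lem:gcd}, $y^{k/3}$ is then rigid, and its infimum is $0$
by (\ref{eq:tame}). So the weighted form of $y^k$ consists of three
identical blocks. This contradicts Lemma~\ref{lem:words}, by which the
factor $[a_1]$ occurs in it exactly once.
\end{proof}

The proof of Theorem~\ref{thm:1} applies to every Garside structure
with a representation that measures the infimum, so the structure
above has no such representation. We have not determined the least
possible $M$ for $B_n$. Nor have we treated the dual structures of the
other Artin groups of spherical type. For them it would suffice to
extend the theorem of Ito and Wiest.

\begin{thebibliography}{99}

\bibitem{BGG} J.~S.~Birman, V.~Gebhardt and J.~Gonz\'alez-Meneses,
{\em Conjugacy in Garside groups I: cyclings, powers and rigidity},
Groups Geom. Dyn. 1 (2007), 221--279.

\bibitem{BKL} J.~S.~Birman, K.~H.~Ko and S.~J.~Lee, {\em A new
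approach to the word and conjugacy problems in the braid groups}, Adv.
Math. 139 (1998), 322--353.

\bibitem{BDR} I.~Bondarenko, D.~D'Angeli and E.~Rodaro, {\em The
lamplighter group $\mathbb Z_3\wr\mathbb Z$ generated by a
bireversible automaton}, Comm. Algebra 44 (2016), 5257--5268.

\bibitem{BM} M.~Burger and S.~Mozes, {\em Lattices in product of
trees}, Publ. Math. IH\'ES 92 (2000), 151--194.

\bibitem{CGGW} M.~Calvez, O.~Garnier, J.~Gonz\'alez-Meneses and
B.~Wiest, {\em Conjugacy invariants and rigidity in Garside groups: a
uniformity phenomenon}, arXiv:2509.01361.

\bibitem{CW} A.~M.~Cohen and D.~B.~Wales, {\em Linearity of Artin
groups of finite type}, Israel J. Math. 131 (2002), 101--123.

\bibitem{Cr} J.~Crisp, {\em Injective maps between Artin groups}, in
Geometric Group Theory Down Under, de Gruyter, 1999, 119--137.

\bibitem{DP} P.~Dehornoy and L.~Paris, {\em Gaussian groups and
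Garside groups, two generalisations of Artin groups}, Proc. London
Math. Soc. 79 (1999), 569--604.

\bibitem{Di} F.~Digne, {\em On the linearity of Artin braid groups},
J. Algebra 268 (2003), 39--57.

\bibitem{GG1} V.~Gebhardt and J.~Gonz\'alez-Meneses, {\em The cyclic
sliding operation in Garside groups}, Math. Z. 265 (2010), 85--114.

\bibitem{GG2} V.~Gebhardt and J.~Gonz\'alez-Meneses, {\em Solving the
conjugacy problem in Garside groups by cyclic sliding}, J. Symbolic
Comput. 45 (2010), 629--656.

\bibitem{HH} T.~Haettel and J.~Huang, {\em New Garside structures and
applications to Artin groups}, arXiv:2305.11622.

\bibitem{IW} T.~Ito and B.~Wiest, {\em Lawrence--Krammer--Bigelow
representations and dual Garside length of braids}, Geom. Topol. 19
(2015), 1361--1381.

\bibitem{KL} K.~H.~Ko and J.~W.~Lee, {\em A polynomial-time solution
to the reducibility problem}, arXiv:math/0610746.

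\bibitem{Kr} D.~Krammer, {\em Braid groups are linear}, Ann. of Math.
155 (2002), 131--156.

\bibitem{Le} C.~Lech, {\em A note on recurring series}, Ark. Mat. 2
(1953), 417--421.

\bibitem{LL} E.-K.~Lee and S.-J.~Lee, {\em Some power of an element in
a Garside group is conjugate to a periodically geodesic element},
Bull. London Math. Soc. 40 (2008), 593--603.

\bibitem{Wi} D.~T.~Wise, {\em Complete square complexes}, Comment.
Math. Helv. 82 (2007), 683--724.

\end{thebibliography}

\end{document}
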